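\documentclass{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newdefinition{rmk}{Remark}
\newproof{pf}{Proof}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Finite time blow-up below the critical line for the regularized 3D Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the 3D Boussinesq equations without thermal diffusion, with the Leray regularization $v=u+(-\Delta)^\alpha u$ and the dissipation $(-\Delta)^\beta$. Global regularity is known when $\alpha+\beta\ge\frac54$. We show that this threshold is sharp for finite energy solutions whose transport velocity $u$ has a H\"older continuous gradient. For $\alpha+\beta>\frac12$ the system is locally well posed in subcritical Morrey spaces, and all these solutions are global if and only if $\alpha+\beta\ge\frac54$. Below the threshold we construct unforced solutions with $\|\nabla u(t)\|_{L^\infty}\approx(T-t)^{-1}$. With viscosity, the fluid starts from rest. Without viscosity, the temperature can be taken to be zero, so the inviscid Leray-$\alpha$ equations with the Helmholtz filter form a singularity in finite time. The data have limited regularity.
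\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the following system in $\R^3$:
\begin{equation}\label{syst}
\begin{cases}
\partial_t v+(u\cdot\nabla)v+\nu(-\Delta)^\beta v+\nabla p=\theta e_3\\
\partial_t\theta+u\cdot\nabla\theta=0\\
v=u+(-\Delta)^\alpha u\\
\nabla\cdot u=\nabla\cdot v=0 .
\end{cases}
\end{equation}
Here $v$ is the velocity, $u$ the filtered velocity, $p$ the pressure, $\theta$ the temperature, and $\alpha\ge0$. We treat the \emph{viscous case} $\nu>0$, $0<\beta\le\frac54$, and the \emph{inviscid case} $\nu=\beta=0$. For $\theta=0$ and $\alpha=1$, the system is the Leray-$\alpha$ model of \cite{CHOT}, with dissipation $(-\Delta)^\beta$.

A basic question about such models is how much regularization is needed to rule out singularities. For $\alpha=0$ and $\theta=0$, Lions \cite{Lions} showed that $\beta\ge\frac54$ is enough. Olson and Titi \cite{OT} studied how filtering can replace dissipation. For the Leray model, Barbato, Morandin and Romito \cite{BMR} proved global regularity when $\alpha+\beta\ge\frac54$, and logarithmically beyond. With temperature, Ye \cite{Ye15} treated $\alpha=0$, $\beta=\frac54$. Bessaih and Ferrario \cite{BF} proved global well posedness of \eqref{syst} on the torus for $\alpha+\beta=\frac54$ and $\frac12<\beta<\frac54$, and the restriction on $\beta$ was removed in \cite{Ye20}. All these results stop near the line on which the energy is scale invariant.

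Much less is known below that line. Tao \cite{Tao} obtained blow-up for a different, averaged nonlinearity. For $\alpha=0$, Elgindi \cite{E} constructed singularities of the Euler equations in the class $C^{1,\eta}$; see also \cite{CMZ,BC}. In 2026, singularities from smooth data were announced for the Euler equations (see \cite{ABC}) and for the Navier--Stokes equations, with a smooth force \cite{OA,LR} and without force \cite{AB}. These Euler and Navier--Stokes constructions depend on the amplification of small scales by a larger flow, an effect which becomes of lower order once $\alpha>0$. To our knowledge no singularity has been found for \eqref{syst} with $\alpha>0$, even for the inviscid Leray-$\alpha$ equations (see \cite{BT,SW} for recent work on them).

We prove that the line $\alpha+\beta=\frac54$ is a true threshold for \eqref{syst}. Set $\sigma=2\alpha+2\beta$. Let $X^\gamma$ be the Morrey space of functions $f\in L^2$ with $\int_{B_\tau(x)}|f|^2\le C\tau^{3-2\gamma}$ on all balls. Let $V^\gamma$ be the space of divergence free fields with $2\beta$ derivatives in $X^\gamma$; precise definitions are in Section 2. We call $\gamma$ \emph{subcritical} if $0<\gamma<\min\{\frac32,\sigma-1\}$. For such $\gamma$, $v\in V^\gamma$ implies $u\in C^{1,\eta}$ for some $\eta>0$.

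\begin{thm}\label{main}
Assume $\alpha+\beta>\frac12$.
\begin{enumerate}
\item[(i)] For every subcritical $\gamma$ and all data in $V^\gamma\times X^\gamma$, system \eqref{syst} has a unique maximal strong solution.
\item[(ii)] If $\alpha+\beta\ge\frac54$, this solution is global.
\item[(iii)] If $\alpha+\beta<\frac54$, there are a subcritical $\gamma$ and data in $V^\gamma\times X^\gamma$ whose strong solution has a finite life span $T$, and
\begin{equation}\label{rate}
\frac{c}{T-t}\le\|\nabla u(t)\|_{L^\infty}\le\frac{C}{T-t}\qquad\text{for $t$ close to $T$}.
\end{equation}
In the viscous case $v_0=0$ and $\theta_0$ has compact support. In the inviscid case $\theta\equiv0$ and $v$ is axisymmetric without swirl.
\end{enumerate}
\end{thm}

The main assertion is (iii). It applies to every $\beta$ considered in \cite{BF}, as soon as $\alpha$ is smaller than the value required there. Taking $\alpha=1$ and $\nu=\beta=0$, we obtain a finite energy solution of the classical inviscid Leray-$\alpha$ equations, with $u\in H^2\cap C^{1,\eta}$, which blows up in finite time.

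\begin{rmk}
As in \cite{E,CMZ}, the singularity forms in a locally well posed class of limited regularity. We do not prove blow-up from smooth data, which remains open for $\alpha>0$. For smooth data we only obtain the failure of a priori bounds (Corollary \ref{cor}). In the viscous case our $\theta_0$ is unbounded. This is to be expected, since the related Stokes-transport system is globally well posed for densities in $L^1\cap L^{3/(\sigma-1)}$ \cite{MS,Cobb}. The range $\alpha+\beta\le\frac12$ is not treated.
\end{rmk}

The solution is built backward from the singular time. Its final state is homogeneous near the origin, with an exponent which is supercritical by a small amount $\delta$. Many scales then contribute to one axisymmetric strain, which dominates the rest of $\nabla u$. Backward in time, this strain draws each scale into a thin filament along the axis. The filaments are subcritical in the Morrey sense, although their amplitude is essentially unchanged. The final state has finite energy precisely because $\alpha+\beta<\frac54$.

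The dominant strain is an idea of Kiselev and \v Sver\'ak \cite{KS} and Elgindi \cite{E}. Outer scales drive inner ones in \cite{CMZ,BC}, and unbounded data produce singularities for the 2D Euler equations in \cite{EMS}. In the viscous case we subtract the Stokes response to the temperature, in the spirit of \cite{HKR}. In the inviscid case the obstacle is the pressure, which is as large as the effect we want to use. We remove it by observing that $\Lambda^{-1}\mathrm{curl}$ commutes with the projected transport by any affine divergence free field. What is left is a commutator with a second order Taylor remainder, of the type studied in \cite{CG}.

Section 2 contains the functional setting and the linear tools. Parts (i) and (ii) are proved in Section 3, and part (iii) in Section 4. Three technical lemmas used there are proved in Section 5.

\section{Mathematical framework}
We write $L_p=L^p(\R^3)$, $\Lambda=(-\Delta)^{1/2}$ and $M=(1+\Lambda^{2\alpha})^{-1}$, so that $u=Mv$. The Leray projection is $\Pi$. The operators $\Delta_j$, $j\ge-1$, are radial Littlewood--Paley blocks, and $\lambda_j=2^{2\beta j}$. For $0<\gamma\le\frac32$ the norms of $X^\gamma$ and $V^\gamma$ are
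\[
\|f\|_\gamma=\|f\|_{L_2}+\sup_{x,\,\tau>0}\tau^{\gamma-\frac32}\|f\|_{L^2(B_\tau(x))},\qquad
\|v\|_{V^\gamma}=\|v\|_\gamma+\sup_j\lambda_j\|\Delta_jv\|_\gamma .
\]
Thus $X^{3/2}=L_2$, and $V^\gamma$ is the divergence free part of $X^\gamma$ when $\beta=0$. Convolutions with $L_1$ kernels and Calder\'on--Zygmund operators are bounded on $X^\gamma$ \cite{CF}.

\begin{lemma}\label{morrey}
Let $0<\gamma<\gamma'\le\frac32$. Then
\begin{gather}
\|\Delta_jf\|_{L_\infty}\le C2^{j\gamma}\|f\|_\gamma,\qquad
\|\Delta_jf\|_\gamma\le C2^{j(\gamma'-\gamma)}\|f\|_{\gamma'},\label{bern}\\
\|fg\|_{L_2}\le C\|f\|_\gamma\|g\|_{H^{\gamma'}}.\label{prod}
\end{gather}
If $\Phi$ is a volume preserving homeomorphism with Lipschitz constant $e^\Gamma\ge1$, then $\|f\circ\Phi\|_\gamma\le e^{2\Gamma}\|f\|_\gamma$.
\end{lemma}
\pf
The first bound follows from the decay of the kernel of $\Delta_j$. The second follows by applying the first, with $\gamma'$, on balls of radius at most $2^{-j}$; on larger balls it is immediate. For \eqref{prod}, tile $\R^3$ by cubes $Q$ of side $2^{-j}$. Since $\sum_Q\sup_Q|\Delta_jg|^2\le C2^{3j}\|\Delta_jg\|_{L_2}^2$, we get $\|f\Delta_jg\|_{L_2}\le C2^{j\gamma}\|f\|_\gamma\|\Delta_jg\|_{L_2}$, and we sum in $j$. Finally, $\Phi(B_\tau(x))\subset B_{e^\Gamma\tau}(\Phi(x))$.
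\eop

By \eqref{bern}, for $j\ge0$,
\begin{equation}\label{lip}
\|\Delta_j\nabla Mv\|_{L_\infty}\le C2^{-j(\sigma-1-\gamma)}\lambda_j\|\Delta_jv\|_\gamma ,
\end{equation}
while the block $j=-1$ is bounded by $C\|v\|_{L_2}$. Hence $Mv\in C^{1,\eta}$ when $v\in V^\gamma$ and $\gamma$ is subcritical.

\begin{definition}
Let $\gamma$ be subcritical. A \emph{strong solution} on $[0,T]$ is a distributional solution $(v,\theta)\in L^\infty(0,T;V^\gamma\times X^\gamma)\cap C_w([0,T];L_2)$ of \eqref{syst}. A strong solution on $[0,T)$ is one on every $[0,T']$ with $T'<T$.
\end{definition}

We shall often freeze $u$ and consider the linear system
\begin{equation}\label{lin}
\partial_tv+\Pi(u\cdot\nabla v)+\nu\Lambda^{2\beta}v=\Pi(\theta e_3),\qquad
\partial_t\theta+u\cdot\nabla\theta=0 .
\end{equation}
Here $u\in L^\infty(0,T;L_2)$ is divergence free and $\nabla u\in L^1(0,T';L_\infty)$ for all $T'<T$. We denote its flow by $\Phi_t$. It is standard that \eqref{lin} has a unique solution in $L^\infty(0,T;L_2)$ for data in $L_2$. The $L_p$ norms of $\theta$ are conserved, $\|v(t)\|_{L_2}\le\|v_0\|_{L_2}+t\|\theta_0\|_{L_2}$, and $v\in L^2(0,T;H^\beta)$.

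\begin{lemma}\label{weak}
Let $u_n$ be bounded in $L^\infty(0,T;L_2)\cap L^{3/2}(0,T;H^1_{loc})$ and converge weakly to $u$. Let $(v_n,\theta_n)$ be solutions of \eqref{lin} with $u_n$, bounded in $L^\infty(0,T;L_2)$. Then a subsequence converges in $C_w([0,T];L_2)$ to a solution of \eqref{lin} with $u$.
\end{lemma}
\pf
The time derivatives are bounded in $L^\infty(0,T;H^{-3})$, so a subsequence converges in $C([0,T];H^{-1}_{loc})$. Together with the $H^1_{loc}$ bound on $u_n$, this allows us to pass to the limit in $u_n\otimes v_n$ and $u_n\theta_n$.
\eop

In the viscous case we set $S\theta=\nu^{-1}\Lambda^{-2\beta}\Pi(\theta e_3)$; only its blocks with $j\ge0$ will occur. We also set $h_j(y)=2^{3j}(1+2^j|y|)^{-10}$ and
\[
\cC_jf(x)=2^j\int h_j(y)\,|u(x-y)-u(x)|\,|f(x-y)|\,dy .
\]

\begin{lemma}\label{frame}
In the viscous case, solutions of \eqref{lin} satisfy, for $j\ge0$,
\begin{multline}\label{frameA}
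|\Delta_jv(t)|\circ\Phi_t\le Ce^{-c\lambda_jt}\,h_j*|\Delta_jv_0|\\
+C\int_0^te^{-c\lambda_j(t-t')}\big(h_j*|\theta|+\cC_jv\big)(t')\circ\Phi_{t'}\,dt' .
\end{multline}
If $v_0=0$, then also
\begin{multline}\label{frameB}
|\Delta_j(v-S\theta)(t)|\circ\Phi_t\le C\lambda_j^{-1}e^{-c\lambda_jt}\,h_j*|\theta_0|\\
+C\int_0^te^{-c\lambda_j(t-t')}\big(\cC_jv+\lambda_j^{-1}\cC_j\theta\big)(t')\circ\Phi_{t'}\,dt' .
\end{multline}
\end{lemma}
\pf
The kernel $\phi$ of $\Delta_j\Pi e^{-\nu(t-t')\Lambda^{2\beta}}$ satisfies $|\phi|+2^{-j}|\nabla\phi|\le Ce^{-c\lambda_j(t-t')}h_j$. Along a trajectory $x=\Phi_{t'}(x_0)$,
\[
\frac{d}{dt'}(\phi*v)(x)=\phi*(\theta e_3)(x)-\int\big[(u(x-y)-u(x))\cdot\nabla\phi(y)\big]v(x-y)\,dy .
\]
Integration in $t'$ gives \eqref{frameA}. The kernel $\psi$ of $\Delta_jSe^{-\nu(t-t')\Lambda^{2\beta}}$ obeys the same bounds with an extra factor $\lambda_j^{-1}$. The derivative of $(\psi*\theta)(x)$ is $\phi*(\theta e_3)(x)$ plus the corresponding commutator. Subtracting the two identities gives \eqref{frameB}.
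\eop

\section{Existence and uniqueness of strong solutions}
In this section $\gamma$ is subcritical and $N_0=\|v_0\|_{V^\gamma}+\|\theta_0\|_\gamma$. Constants may depend on an upper bound for the length of the time interval.

\begin{lemma}\label{apriori}
Assume $\|\nabla u\|_{L_\infty}\le A$ on $[0,t]$, and let $\Gamma=\int_0^t\|\nabla u\|_{L_\infty}$. Then, for some $\vartheta>0$, the solution of \eqref{lin} satisfies
\begin{align}
\|v(t)\|_{V^\gamma}+\|\theta(t)\|_\gamma&\le C\big((1+A)e^\Gamma\big)^CN_0,\label{ap1}\\
\|\nabla Mv(t)\|_{L_\infty}&\le Ce^{C\Gamma}\big(1+(1+A)^Ct^\vartheta\big)N_0 .\label{ap2}
\end{align}
\end{lemma}
\pf
The bound for $\theta$ follows from Lemma \ref{morrey}. In the inviscid case,
\[
\partial_tv+u\cdot\nabla v=(I-\Pi)(v\cdot\nabla u)+\Pi(\theta e_3).
\]
Iteration along the flow and Gronwall's lemma give $\|v(t)\|_\gamma\le Ce^{C\Gamma}N_0$, which implies both estimates.

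In the viscous case, \eqref{frameA} gives, for $\gamma\le\gamma'\le\frac32$ and $j\ge0$,
\begin{multline}\label{star}
\|\Delta_jv(t)\|_{\gamma'}\le Ce^{2\Gamma}\Big(\|\Delta_jv_0\|_{\gamma'}\\
+\int_0^te^{-c\lambda_j(t-t')}\big(\|\theta\|_{\gamma'}+\|\nabla u\|_{L_\infty}\|v\|_{\gamma'}\big)dt'\Big).
\end{multline}
The block $j=-1$ is controlled by the $L_2$ norm. Hence a bound for $v$ in $X^{\gamma'}$ yields one in $V^{\gamma'}$, at the cost of a factor $C(1+A)e^{C\Gamma}$. By \eqref{bern}, this yields a bound in $X^{\gamma''}$ with $\gamma''=\max\{\gamma,\gamma'-\beta\}$. Starting from $\gamma'=\frac32$, we reach \eqref{ap1} in finitely many steps. For \eqref{ap2}, insert \eqref{star} into \eqref{lip} and use $\sum_j2^{-j(\sigma-1-\gamma)}\min\{1,\lambda_jt\}\le Ct^\vartheta$.
\eop

\begin{thm}[Local well posedness]\label{local}
Data in $V^\gamma\times X^\gamma$ have a unique maximal strong solution. If its life span $T^*$ is finite, then $\sup_{t<T^*}\|\nabla u(t)\|_{L_\infty}=\infty$.
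\end{thm}
\pf
Consider the divergence free fields with $\|u(t)\|_{L_2}\le N_0$ and $\|\nabla u(t)\|_{L_\infty}\le A$ on $[0,T]$, where $T\le1$. They form a convex, weakly compact subset of $L^2((0,T)\times\R^3)$. By \eqref{ap2}, the map $u\mapsto Mv$ preserves this set if $A$ is a large multiple of $N_0$ and $T=T(N_0)$ is small. The map is weakly continuous, by Lemma \ref{weak} and uniqueness for \eqref{lin}. The Schauder--Tychonoff theorem gives a fixed point, which is a strong solution by \eqref{ap1}. Since $T$ depends only on $N_0$, \eqref{ap1} also gives the continuation criterion.

For uniqueness, let $V,U,\Theta$ be the differences of two strong solutions. Then
\begin{align*}
\partial_tV+\Pi(u_1\cdot\nabla V)+\nu\Lambda^{2\beta}V&=\Pi\big(\Theta e_3-\nabla\cdot(U\otimes v_2)\big),\\
\partial_t\Theta+u_1\cdot\nabla\Theta&=-\nabla\cdot(U\theta_2).
\end{align*}
For $|k|\le1$ we have $|\langle u_1\cdot\nabla f,f\rangle_{H^k}|\le C\|\nabla u_1\|_{L_\infty}\|f\|_{H^k}^2$. Indeed, for $k=\pm1$ this is an integration by parts, and the other cases follow by interpolating the transport group. Fix $\gamma<\gamma'<\min\{\frac32,\sigma-1\}$. By \eqref{prod}, the right hand sides above are bounded in $H^{-1}$ by $C\|\Theta\|_{H^{-1}}+C\|V\|_{H^{\gamma'-2\alpha}}$. Therefore $E=\|V\|_{H^{\beta-1}}^2+\|\Theta\|_{H^{-1}}^2$ satisfies
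\[
E'+c\|V\|_{H^{2\beta-1}}^2\le CE+C\|V\|_{H^{\gamma'-2\alpha}}^2 .
\]
When $\beta=0$, the second term on the left is itself bounded by $CE$, so no dissipation is needed. Since $\gamma'-2\alpha<2\beta-1$, interpolation gives $E'\le CE$, and so $E=0$.
\eop

\begin{thm}[Global existence]\label{global}
If $\alpha+\beta\ge\frac54$, then $T^*=\infty$.
\end{thm}
\pf
Suppose $T^*<\infty$. We claim that $\lambda_j\|\Delta_jv(t)\|_{L_2}$ is bounded uniformly in $j$ and $t<T^*$. In the inviscid case this is the energy estimate.

In the viscous case, $y(t)=\|v(t)\|_{H^\beta}$ belongs to $L^2(0,T^*)$. Since $2\alpha+\beta-1\ge\frac32-\beta$, Sobolev embedding gives
\[
\|\cC_jv\|_{L_2}\le C\|\nabla u\|_{L_{3/\beta}}\|v\|_{L_{6/(3-2\beta)}}\le Cy^2 .
\]
By \eqref{frameA},
\begin{equation}\label{L2}
\|\Delta_jv(t)\|_{L_2}\le C\lambda_j^{-1}+C\int_0^te^{-c\lambda_j(t-t')}y^2\,dt' .
\end{equation}
Multiplying by $\lambda_j^{1/2}$ and summing, we find $y(t)\le C+C\int_0^t(t-t')^{-1/2}y^2dt'$. On $I=(t_0,t_1)$ with $t_1<T^*$, the Hardy--Littlewood--Sobolev inequality gives
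\[
\|y\|_{L^6(I)}\le C(t_0)+C\|y\|_{L^2(I)}\|y\|_{L^6(I)} .
\]
Taking $t_0$ close to $T^*$, we obtain $y\in L^6(0,T^*)$. Then $y$ is bounded by H\"older's inequality, and \eqref{L2} proves the claim.

As $\sigma\ge\frac52$, the claim and Bernstein's inequality give $\|\Delta_j\nabla u\|_{L_\infty}\le C$. Together with \eqref{lip}, this implies $\|\nabla u\|_{L_\infty}\le C\log(e+\|v\|_{V^\gamma})$. By \eqref{ap1}, the function $A(t)=\sup_{[0,t]}\|\nabla u\|_{L_\infty}$ satisfies $A\le C(1+\log(1+A)+\int_0^tA)$. Hence $A$ is bounded, contradicting Theorem \ref{local}.
\eop

\section{Blow-up below the critical line}
From now on $1<\sigma<\frac52$. We write
\[
s=T-t,\quad R=|x|,\quad x_h=(x_1,x_2),\quad r=|x_h|,\quad D=\mathrm{diag}(1,1,-2).
\]
A vector field is \emph{symmetric} if it is equivariant under the rotations about the $x_3$ axis and the reflections in the coordinate planes. A scalar is \emph{odd} if it depends only on $(r,x_3)$ and is odd in $x_3$. Both cases of the theorem reduce to an equation for an odd scalar $\rho$.

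In the viscous case we set
\[
\rho=\theta,\qquad w=\rho e_3,\qquad \cU\rho=M(1-\Delta_{-1})S\rho,\qquad \cR=0 .
\]
The field $\cU\rho$ will be the main part of $u$.

In the inviscid case we take $\theta=0$. Let $J=\Lambda^{-1}\mathrm{curl}$, so that $J^2=\Pi$ and $J\Pi=J$, and let $e_\varphi=(-x_2,x_1,0)/r$. We set
\[
w=\rho e_\varphi,\qquad v=Jw,\qquad \cU\rho=MJw .
\]
For symmetric $u$, both $u\cdot\nabla w=(u\cdot\nabla\rho)e_\varphi$ and $J(u\cdot\nabla Jw)$ are odd scalars times $e_\varphi$. In particular they are divergence free. We define $\cR$ by
\begin{equation}\label{defR}
(\cR\rho)e_\varphi=\Pi(u\cdot\nabla w)-J(u\cdot\nabla Jw).
\end{equation}

In both cases, the equation in \eqref{lin} that governs $\rho$ is
\begin{equation}\label{rho}
\cT\rho=-\cR\rho,\qquad \cT=\partial_s-u\cdot\nabla .
\end{equation}

We have $\nabla\cU\rho=k*w$, where the symbol of $k$ satisfies Mikhlin bounds of order $1-\sigma$. It differs from a homogeneous symbol $\hat k_0$ of that degree by a symbol of order $1-\sigma-\mu$, for some $\mu\in(0,\frac12]$. Hence
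\begin{equation}\label{kernel}
|k(y)|+|y||\nabla k(y)|\le C|y|^{\sigma-4},\qquad |k(y)-k_0(y)|\le C|y|^{\sigma-4+\mu}.
\end{equation}
The integral of the matrix $k_0(-y)w(y)$ over a sphere centred at $0$ is trace free and invariant under the symmetries. It is therefore a multiple of $D$:
\begin{equation}\label{defK}
\int_{|y|=R}k_0(-y)w(y)\,dS=D\int_{|y|=R}K\rho\,dS,\qquad K\rho=-\tfrac12[k_0(-y)w(y)]_{33}.
\end{equation}
The function $K$ is homogeneous of degree $\sigma-4$ and bounded on $\mathbb S^2$.

Since $1<\sigma<\frac52$, we can fix $a$ with
\[
\tfrac23(\sigma-1)<a<\min\{1,\sigma-1\}.
\]
Then $b=\sigma-1-a$ and $\kappa=a-2b$ belong to $(0,1)$. For $\ell\ge0$ we have $|e^{\ell D}x|\ge\max\{e^\ell r,e^{-2\ell}R\}$. This gives the gain produced by thinning:
\begin{equation}\label{thin}
|e^{\ell D}x|^{1-\sigma}\le e^{-\kappa\ell}r^{-a}R^{-b}.
\end{equation}

Let $G_0$ and $g_0$ be given by Lemma \ref{profile} below. Set
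\[
c_1=\tfrac12\min\Big\{\int_0^1g_0,\int_{-1}^0g_0\Big\},\qquad L=\frac4{\kappa c_1},\qquad G(x)=\int_0^LG_0(e^{-lD}x)\,dl .
\]
Then $G$ is odd and homogeneous of degree $1-\sigma$, and $|G|+R|\nabla G|\le CR^{1-\sigma}$. The function
\[
g(\ell)=\int_{\mathbb S^2}K(\omega)G(e^{\ell D}\omega)\,d\omega=\int_{\ell-L}^\ell g_0
\]
satisfies
\begin{equation}\label{g}
0<g\le\tfrac12,\qquad g\ge2c_1\ \text{ on }[0,L],\qquad C_0:=L\sup_{\ell\ge0}e^{\kappa\ell}g(\ell)<\infty .
\end{equation}
The last property follows from \eqref{thin}.

We shall choose $\ep$, $\delta$ and $T$ small, in this order. In particular $\delta\le\ep$ and $\sqrt T\le\ep$. The constants $C$ do not depend on these parameters, and the constants $C_\delta$ do not depend on $T$. Define
\[
Z=\frac1{s+R^\delta},\qquad Y=-R\partial_RZ=\delta R^\delta Z^2,\qquad W=r^{-a}R^{-b}(1+R)^{\sigma-3}\,Y .
\]
We have
\begin{equation}\label{weights}
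Y\le\delta Z,\quad |R\partial_R\log Y|\le\delta,\quad \int_R^\infty Y\frac{dR'}{R'}=Z,\quad \|W\|_{L_2}\le C\delta .
\end{equation}
Moreover $Y\le\delta s^{-2}R^\delta$ and $a<1$, so that
\begin{equation}\label{Wmorrey}
\|W(s)\|_\gamma\le Cs^{-2}\qquad\text{for }\gamma=\sigma-1-\delta .
\end{equation}
Thus $W$ is subcritical for every $s>0$, although not for $s=0$.

Let $\chi(R)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $R\le1$ and to $0$ for $R\ge2$. The final state will be
\[
\rho_T=L\delta R^{-\delta}\chi(R)\,G(x).
\]

\begin{thm}\label{blow}
For suitable $\delta,T>0$ and $\gamma=\sigma-1-\delta$, there is a strong solution on $[0,T)$ which has all the properties in Theorem \ref{main}(iii), and for which $\rho\rightharpoonup\rho_T$ in $L_2$ as $t\to T$.
\end{thm}
\pf
Let $\cK$ be the set of pairs $(\Omega,u)$, where $\Omega=\Omega(s,R)$ is a scalar and $u$ is symmetric and divergence free, such that for almost every time
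\begin{gather}
c_1LZ\le\Omega\le\min\{LR^{-\delta},(C_0+1)Z\},\qquad |R\partial_R\Omega|\le\ep Z,\tag{K1}\\
\|u\|_{L_2}\le1,\qquad |\nabla u-\Omega D|\le\cE:=\ep Z+t^{-1/2}.\tag{K2}
\end{gather}
In the inviscid case we also require
\begin{equation}\tag{K3}
|\nabla u(x)-\nabla u(x')|\le\ep Z(s,R)\big(|x-x'|/R\big)^b\qquad\text{for }|x-x'|\le R/8 .
\end{equation}
The set $\cK$ is convex and weakly compact in $L^2(e^{-R}ds\,dR)\times L^2((0,T)\times\R^3)$. We construct a map from $\cK$ to itself whose fixed points solve \eqref{syst}.

\medskip\noindent\emph{Step 1: the flow.}
Let $(\Omega,u)\in\cK$. By (K1) and (K2), $|\nabla u(y)-\Omega(s,R)D|\le C\cE(x)(R/|y|)^{1/2}$ for $|y|\le R$. By symmetry $u(0)=0$, and $u_h=0$ on the axis. Integrating along the segments which join $x$ to $0$ and to $(0,0,x_3)$, we obtain
\begin{equation}\label{drift}
|u-\Omega Dx|\le C\cE R,\qquad |u_h-\Omega x_h|\le C\cE r .
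\end{equation}
In particular $|\frac d{ds}\log R|\le C(Z+t^{-1/2})$ along trajectories. Since $Z\le1/s$, a trajectory which is away from the origin at some positive $s$ satisfies $R\ge cs^C$. Along it $Z\le R^{-\delta}\le c^{-\delta}s^{-C\delta}$, which is integrable for small $\delta$. So the trajectory stays away from the origin up to $s=0$. Hence $u$ has a volume preserving flow on $\R^3\setminus\{0\}$ for $0\le s\le T$, and this flow preserves the axis.

\medskip\noindent\emph{Step 2: a barrier.}
We have
\[
\cT\log W=-2Z+a\frac{u_h\cdot x_h}{r^2}+\frac{u\cdot x}{R^2}\Big(b+\frac{(3-\sigma)R}{1+R}-R\partial_R\log Y\Big).
\]
By \eqref{drift}, the quotient multiplying $a$ is at least $\Omega-C\cE$, and $|u\cdot x|/R^2\le2\Omega+C\cE$. Also $\Omega R/(1+R)\le L$ and $\delta\Omega\le C\ep Z$. Since $\kappa\Omega\ge4Z$, we get
\[
\cT\log W\ge\kappa\Omega-2Z-C\cE\ge Z-Ct^{-1/2}.
\]
Integrating the resulting inequality for $|f|/W$ along trajectories, we find, for small $T$,
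\begin{equation}\label{barrier}
f|_{s=0}=0,\quad |\cT f|\le(A_1Z+A_2t^{-1/2})W\quad\Longrightarrow\quad |f|\le(2A_1+4A_2\sqrt T)W .
\end{equation}

\medskip\noindent\emph{Step 3: the backward problem.}
Let $\ell=\int_0^s\Omega\,ds'$ and $\zeta=\int_0^sZ\,ds'=\log(1+sR^{-\delta})$. By (K1), $\kappa\ell\ge4\zeta$ and $|R\partial_R\ell|\le\ep\zeta$. As $Y=\delta R^{-\delta}e^{-2\zeta}$, it follows that
\begin{equation}\label{gain}
(1+\zeta)\,\delta R^{-\delta}e^{-\kappa\ell}\le Y .
\end{equation}
Define the approximate solution
\[
\bar\rho=L\delta R^{-\delta}\chi(R)\,G(y),\qquad y=e^{\ell(s,R)D}x .
\]
It equals $\rho_T$ at $s=0$. The chain rule gives
\[
\cT[G(y)]=-\big[(u\cdot\nabla\ell)\,Dy+e^{\ell D}(u-\Omega Dx)\big]\cdot(\nabla G)(y).
\]
By \eqref{drift},
\[
|u\cdot\nabla\ell|\le C\cE\zeta,\qquad |e^{\ell D}(u-\Omega Dx)|\le C\cE(e^\ell r+e^{-2\ell}R)\le C\cE|y| ,
\]
and $|u\cdot\nabla(R^{-\delta}\chi)|\le C\cE R^{-\delta}$. With \eqref{thin} and \eqref{gain}, we conclude that
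\[
|\bar\rho|\le CW,\qquad |\cT\bar\rho|\le C\cE W .
\]
By Lemma \ref{comm}, $|\cR f|\le C\ep ZW\|f/W\|_{L^\infty}$ away from the origin. By \eqref{barrier}, the problem
\[
\cT f=-\cT\bar\rho-\cR\bar\rho-\cR f,\qquad f|_{s=0}=0,
\]
is therefore a contraction on the odd functions with $f/W$ bounded. Hence \eqref{rho} has a unique odd solution with $\rho|_{s=0}=\rho_T$ and $\rho/W$ bounded, and
\begin{equation}\label{close}
|\rho-\bar\rho|\le C\ep W,\qquad |\rho|\le CW .
\end{equation}
The equation also holds across the origin. Indeed, after testing in time, its defect is an element of $H^{-1}(\R^3)$ supported at a point, and so it vanishes.

\medskip\noindent\emph{Step 4: the new strain.}
Define $\Omega^\sharp=\Omega^0+\int_{|y|>R}K(\rho-\bar\rho)\,dy$, where
\[
\Omega^0(s,R)=L\int_R^\infty\delta R'^{-\delta}\,g(\ell(s,R'))\,\frac{dR'}{R'} .
\]
By \eqref{close} and \eqref{weights}, $|\Omega^\sharp-\Omega^0|\le C\ep Z$. By \eqref{g} and \eqref{gain},
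\[
\Omega^0\le\tfrac12LR^{-\delta},\qquad \Omega^0\le C_0Z .
\]
If $R'^\delta\ge s$, then $\ell(s,R')\le LsR'^{-\delta}\le L$. Therefore
\[
\Omega^0\ge2c_1L\min\{R^{-\delta},s^{-1}\}\ge2c_1LZ .
\]
Finally $|R\partial_R\Omega^\sharp|\le CY\le C\delta Z$. So $\Omega^\sharp$ satisfies (K1), once $\ep$ and then $\delta$ are small.

In polar coordinates, $\int_{|y|>R}K\bar\rho$ is the integral defining $\Omega^0$ with the extra factor $\chi(R')$. It thus differs from $\Omega^0$ by at most $L$. Lemma \ref{potential} now gives
\begin{equation}\label{newK2}
|\nabla\cU\rho-\Omega^\sharp D|\le C\delta Z+C\le\ep Z+\tfrac12t^{-1/2}.
\end{equation}
The same lemma shows that $\cU\rho$ satisfies (K3). Also $\|\cU\rho\|_{L_2}\le C\delta\le1$. In the inviscid case we set $u^\sharp=\cU\rho$, and then $(\Omega^\sharp,u^\sharp)\in\cK$.

This step uses only (K1) and \eqref{close}. Applying it with $\Omega=c_1LZ$ and $\rho=\bar\rho$ shows that $\cK$ is not empty, in both cases.

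\medskip\noindent\emph{Step 5: the viscous case.}
Let $v$ solve the first equation of \eqref{lin} forward in time, with $\theta=\rho$ and $v_0=0$. Set $u^\sharp=Mv$. This field is symmetric, and $\|u^\sharp\|_{L_2}\le CT\le1$. In view of \eqref{newK2}, we have $(\Omega^\sharp,u^\sharp)\in\cK$ provided that
\begin{equation}\label{rem}
\|\nabla(u^\sharp-\cU\theta)(t)\|_{L_\infty}\le\tfrac12t^{-1/2}.
\end{equation}

Let $\mu'=\frac12\min\{\beta,\sigma-1\}$ and take $3\delta<\mu'$. Define $q>2$ by $3/q=\sigma-1+2\delta$. Since $\rho_T\in L_2\cap L_q$, the norms of $\theta$ in these spaces are at most $C_\delta$. By (K1) and (K2), $|\nabla u|\le CR^{-\delta}+t^{-1/2}$, and so
\[
|u(x)-u(x')|\le C|x-x'|^{1-\delta}+t^{-1/2}|x-x'| .
\]
Consequently, for $p\le p_1$,
\[
\|\cC_jf\|_{L_{p_1}}\le C(2^{\delta j}+t^{-1/2})\,2^{3j(1/p-1/p_1)}\|f\|_{L_p}.
\]
From $\int_0^te^{-c\lambda(t-t')}t'^{-1/2}dt'\le C\min\{t^{1/2},\lambda^{-1}t^{-1/2}\}$ we obtain
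\[
I_j:=\int_0^te^{-c\lambda_j(t-t')}(2^{\delta j}+t'^{-1/2})\,dt'\le C\min\big\{2^{-\beta j},\ \lambda_j^{-1}2^{\delta j}t^{-\frac12+\frac\delta{2\beta}}\big\}.
\]
For $2\le p\le q$, \eqref{frameA} therefore gives $\|\Delta_jv\|_{L_p}\le C_\delta2^{-\beta j}(1+\sup_t\|v\|_{L_p})$. By Bernstein's inequality, a bound for $v$ in $L_p$ yields one in $L_{p_1}$, where $3/p_1=3/p-\mu'$. Starting from $p=2$, finitely many steps give $\|v\|_{L_{q_1}}\le C_\delta$ with $3/q_1=3/q-\mu'$.

Now we use \eqref{frameB} in $L_\infty$. Since $2^{j(1-2\alpha+3/q)}=\lambda_j2^{2\delta j}$ and $\lambda_j^{-1}\le2^{-\mu'j}$,
\[
\|\nabla M\Delta_j(v-S\theta)\|_{L_\infty}\le C_\delta2^{2\delta j}\big(e^{-c\lambda_jt}+2^{-\mu'j}\lambda_jI_j\big).
\]
We sum over $j\ge0$ and add $\|\nabla M\Delta_{-1}v\|_{L_\infty}\le C$. The left hand side of \eqref{rem} is then at most $C_\delta(t^{-\delta/\beta}+t^{-\frac12+\frac\delta{2\beta}})$. As $\delta/\beta<\frac16$, this proves \eqref{rem} for small $T$.

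\medskip\noindent\emph{Step 6: the fixed point.}
Let $(\Omega_n,u_n)\rightharpoonup(\Omega,u)$ in $\cK$. The functions $\ell_n$ are locally equi-Lipschitz in $R$, so $\ell_n\to\ell$ pointwise. By Lemma \ref{weak}, every weak limit of $\rho_n$ solves \eqref{rho}, has final state $\rho_T$ and is bounded by $CW$. By the uniqueness in Step 3, it equals $\rho$. In the viscous case $v_n\rightharpoonup v$ for the same reason, by uniqueness for \eqref{lin}. So the map $(\Omega,u)\mapsto(\Omega^\sharp,u^\sharp)$ is weakly continuous. By the Schauder--Tychonoff theorem it has a fixed point. There $u=Mv$, so $(v,\theta)$ solves \eqref{syst} on $[0,T)$.

Let $T'<T$. By \eqref{close} and \eqref{Wmorrey}, $\rho\in L^\infty(0,T';X^\gamma)$. In the inviscid case $v=Jw$ lies in the same space, so the solution is strong.

In the viscous case, (K2) gives $\|\nabla u\|_{L_\infty}\le C't^{-1/2}$ on $(0,T']$, where $C'$ denotes constants depending on all the parameters and on $T'$. The integral in \eqref{star} then gains a factor $2^{-\beta j}$. The iteration of Lemma \ref{apriori}, with steps $\beta/2$, shows that $v\in L^\infty(0,T';X^\gamma)$. Inserting \eqref{star} into \eqref{lip}, we find
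\[
\|\nabla u(t)\|_{L_\infty}\le C'+C'\int_0^t(t-t')^{-1+\frac\delta{2\beta}}\|\nabla u(t')\|_{L_\infty}\,dt' .
\]
Finitely many iterations of this inequality show that $\nabla u$ is bounded on $[0,T']$. By \eqref{ap1}, the solution is strong. The datum $\theta_0$ is the image of $\rho_T$ under the flow, so it has compact support.

Finally, $\sup_RZ=1/s$ and $c_1L>4$. Hence (K1) and (K2) give
\[
3s^{-1}-t^{-1/2}\le\|\nabla u(t)\|_{L_\infty}\le Cs^{-1}+t^{-1/2}
\]
for almost every $t$. By \eqref{lip}, $\nabla u$ is continuous on $[0,T)$ with values in $L_\infty$, so \eqref{rate} follows.
\eop

By Theorem \ref{local}, this is the only strong solution with these data, and its life span is $T$. The proof of Theorem \ref{main} is complete. We record a consequence for smooth data.

\begin{cor}\label{cor}
Let $\frac12<\alpha+\beta<\frac54$, and let $\gamma,T$ be as in Theorem \ref{blow}. There is a sequence of data in $\bigcap_kH^k$, bounded in $V^\gamma\times X^\gamma$, whose solutions, with life spans $T_n^*$, satisfy
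\[
\sup_{t<\min\{T,T_n^*\}}\|\nabla u_n(t)\|_{L_\infty}\to\infty .
\]
\end{cor}
\pf
Mollify the data of Theorem \ref{blow}. Suppose that the supremum is bounded along a subsequence. Then $T_n^*>T$, and \eqref{ap1} bounds the solutions uniformly on $[0,T]$. By Lemma \ref{weak}, a weak limit is a strong solution on $[0,T]$ with the original data. This contradicts uniqueness and \eqref{rate}.
\eop

\section{Auxiliary results}
We keep the notation of Section 4. Sums over $\tau$ run over dyadic multiples of $R=|x|$, and $Y$, $Z$ are evaluated at $(s,R)$.

\begin{lemma}\label{profile}
There is an odd function $G_0$, homogeneous of degree $1-\sigma$, with $|G_0|+R|\nabla G_0|\le CR^{1-\sigma}$, such that
\[
g_0(\ell)=\int_{\mathbb S^2}K(\omega)G_0(e^{\ell D}\omega)\,d\omega
\]
is continuous and positive on $\R$, and $\int_\R g_0=\frac12$.
\end{lemma}
\pf
In the inviscid case, the homogeneous part of $\partial_3(\cU\rho)_3$ is $\partial_3\Lambda^{-1-\sigma}(\partial_1w_2-\partial_2w_1)$. For $i=1,2$, the kernel of $\partial_3\partial_i\Lambda^{-1-\sigma}$ is $c\,y_3y_i|y|^{\sigma-6}$ with $c\ne0$. Hence $K$ is a nonzero multiple of $rx_3R^{\sigma-6}$. We take $G_0=\pm rx_3R^{-1-\sigma}$, with the sign that makes the integrand nonnegative.

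In the viscous case, the homogeneous part of $\rho\mapsto(\cU\rho)_3$ has symbol $c|\xi_h|^2|\xi|^{-2-\sigma}$ with $c>0$. For the Gaussian $f=\exp(-|e^{\ell D}x|^2)$ we therefore have
\[
\int K\,\partial_3f\,dx=c'\int\xi_3^2|\xi_h|^2|\xi|^{-2-\sigma}\hat f\,d\xi>0 .
\]
In polar coordinates, the left hand side is a positive multiple of
\[
-\int_{\mathbb S^2}K(\omega)\,\omega_3\,|e^{\ell D}\omega|^{-\sigma}d\omega .
\]
So we take $G_0=-x_3R^{-\sigma}$.

In both cases $g_0\le Ce^{-\kappa\ell}$ for $\ell\ge0$, by \eqref{thin}. For $\ell\le0$ we use instead $|e^{\ell D}\omega|^{1-\sigma}\le e^{-(2a-b)|\ell|}|\omega_3|^{-a}$. Thus $g_0$ is integrable, and we normalize $G_0$ by a positive constant.
\eop

For the next two lemmas, write $W=(R/r)^a\,\overline W(R)$. By \eqref{weights},
\[
-2-\delta\le R\partial_R\log\overline W\le-(\sigma-1-\delta).
\]
Let $m(\tau)$ be the $L^{4/3}$ mean of $W$ on $B_\tau(x)$. Since $\frac43a<2$ and $\frac43(2+\delta)<3$, direct integration gives
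\begin{equation}\label{avg}
m(\tau)\le C\Big(\frac R{\max\{r,\tau\}}\Big)^a\,\overline W(R)\quad(\tau\le R),\qquad
m(\tau)\le C\,\overline W(\tau)\quad(\tau\ge R).
\end{equation}

\begin{lemma}\label{potential}
If $\rho$ is odd and $|\rho|\le W$, then
\begin{gather*}
\Big|\nabla\cU\rho(x)-D\int_{|y|>R}K\rho\,dy\Big|\le CY+C,\\
|\nabla\cU\rho(x)-\nabla\cU\rho(x')|\le CY\big(|x-x'|/R\big)^b\qquad\text{for }|x-x'|\le R/8 .
\end{gather*}
\end{lemma}
\pf
By \eqref{avg} and \eqref{weights}, the quantity $n(\tau)=\tau^{\sigma-1}m(\tau)$ is at most $CY(\tau/R)^b$ for $\tau\le R$, and at most $CY(\tau/R)^\delta$ for $\tau\ge R$. We split the convolution at $|y|=2R$, and on the outer part we compare $k(x-y)$ with $k(-y)$. By \eqref{kernel},
\[
\Big|k*w(x)-\int_{|y|>R}k(-y)w(y)\,dy\Big|\le C\sum_\tau\min\{1,R/\tau\}\,n(\tau)\le CY .
\]
Replacing $k$ by $k_0$ costs $C\int|y|^{\sigma-4+\mu}W\,dy\le C$, provided $\delta\le\mu/2$. The first estimate now follows from \eqref{defK}. With $h=|x-x'|$, the left hand side of the second is at most $C\sum_\tau\min\{1,h/\tau\}\,n(\tau)\le CY(h/R)^b$.
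\eop

\begin{lemma}\label{comm}
In the inviscid case, let $(\Omega,u)\in\cK$ and $0<s<T$. If $\rho$ is odd and $|\rho|\le W$, then $\cR\rho$ is a function on $\R^3\setminus\{0\}$, and $|\cR\rho|\le C\ep ZW$.
\end{lemma}
\pf
Denote the right hand side of \eqref{defR} by $\cR_uw$, for any divergence free $w$. First assume $\hat w\in C_c^\infty(\R^3\setminus\{0\})$.

We claim that $\cR_uw=0$ when $u=u_*+Qx$ is affine and $\mathrm{tr}\,Q=0$. The constant $u_*$ clearly contributes nothing. On the Fourier side, $Qx\cdot\nabla$ is the derivation $\partial=-(Q^T\xi)\cdot\nabla_\xi$, and $J$ is $i\omega\times$ with $\omega=\xi/|\xi|$. Hence $J(Qx\cdot\nabla Jw)$ has Fourier transform
\[
-\omega\times(\omega\times\partial\hat w)-\omega\times(\partial\omega\times\hat w).
\]
The first term is the transform of $\Pi(Qx\cdot\nabla w)$. The second vanishes, because $\partial\omega$ and $\hat w$ are both orthogonal to $\omega$, so their cross product is parallel to $\omega$. This proves the claim.

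To compute $\cR_uw$ at a point $x\ne0$, we may therefore replace $u$ by
\[
P(y)=u(y)-u(x)-\nabla u(x)(y-x).
\]
By (K3), $P$ vanishes at $x$ to order $1+b$. So the singular integrals have no local part and converge absolutely:
\begin{equation}\label{repr}
\cR_uw(x)=\int k_1(x-y)[P\otimes w](y)\,dy-\int k_2(x-y)[P\otimes Jw](y)\,dy .
\end{equation}
Here $k_1$ and $k_2$ are the kernels of $\Pi\,\mathrm{div}$ and $J\,\mathrm{div}$, and $|k_i(y)|\le C|y|^{-4}$. As $u$ is bounded and Lipschitz, the left hand side is continuous in $w$ from $L_2$ to $H^{-1}$. The right hand side is continuous from $L_2$ to $L^2_{loc}(\R^3\setminus\{0\})$. By density, \eqref{repr} holds for every divergence free $w\in L_2$.

Chaining (K3) along the sphere of radius $R$ and then along a ray, we get
\[
|\nabla u(y)-\nabla u(x)|\le C\ep Z\times
\begin{cases}(R/|y|)^{1/2},&|y|\le R,\\ 1+\log(|y|/R),&|y|\ge R.\end{cases}
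\]
Together with (K3) itself, this gives, for $|y-x|\le\tau$,
\[
|P(y)|\le C\ep Z\tau\times
\begin{cases}(\tau/R)^b,&\tau\le R,\\ 1+\log(\tau/R),&\tau\ge R.\end{cases}
\]
Now let $|w|\le W$, and split $w$ into its parts inside and outside $B_{2\tau}(x)$. The operator $J$ is bounded on $L_{4/3}$, and its kernel is $O(|y|^{-3})$. So the mean of $|w|+|Jw|$ on $B_\tau(x)$ is at most $C\sum_{\tau'\ge\tau}m(\tau')$. By \eqref{avg}, and for $\delta\le\frac12(\sigma-1)$, this is at most
\[
CW(x)\times
\begin{cases}1+\log(R/\tau),&\tau\le R,\\ (R/\tau)^{(\sigma-1)/2},&\tau\ge R.\end{cases}
\]
We decompose \eqref{repr} into dyadic shells around $x$ and obtain
\begin{multline*}
|\cR\rho(x)|\le C\ep ZW(x)\Big(\sum_{\tau\le R}\Big(\frac\tau R\Big)^b\Big(1+\log\frac R\tau\Big)\\
+\sum_{\tau\ge R}\Big(\frac R\tau\Big)^{\frac{\sigma-1}2}\Big(1+\log\frac\tau R\Big)\Big).
\end{multline*}
Both sums are bounded by a constant.
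\eop

\end{document}
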